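# A tournament proof that temporal cliques have sparse spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof that every temporal clique on $n$ vertices has a temporal spanner with $O(n\log n)$ edges. The proof uses no reduction to bicliques, no dismounting and no recursion on smaller instances. It also joins every pair by a path of at most three edges, a property for which the best previous bound was $n^{1+2/\sqrt{\ln n}}$. We then give a short counting proof of the structure theorem of Carnevale, Casteigts and Corsini for non-dismountable cliques. Finally, we use the same tools to improve Baligács's linear bound from $7n$ to $4n$.

## 1. Introduction

A *temporal clique* is a complete graph on a set $V$ of $n\ge 2$ vertices, with a real label $\lambda(e)$ on each edge $e$. (If edges carry several labels, keep one on each.) A walk is *temporal* if its labels are nondecreasing. Deleting closed subwalks turns a temporal walk into a temporal path, so for reachability it is enough to find walks.

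An edge set *joins* $a$ to $b$ if it contains a temporal walk from $a$ to $b$. A *spanner* is an edge set that joins every vertex to every other vertex. A *3-spanner* does so by walks of at most three edges.

### Previous results

Casteigts, Peters and Schoeters [6] proved that every temporal clique has a spanner with $O(n\log n)$ edges. The simplest proofs known to us are those of Angrick et al. [1] and of Carnevale, Casteigts and Corsini [5], for whom this proof is the main outcome of their study. Both proofs have three stages.

1. Reduce the problem to complete bipartite graphs (bicliques). This is done by doubling the vertex set in [1], and by a structure theorem for non-dismountable cliques in [5].
2. Show that an unbalanced biclique can be balanced by deleting ("dismounting") vertices, at a cost of two edges each.
3. Split one side in half, rebalance both parts, recurse, and solve $T(n)\le 2T(n/2)+O(n)$.

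In 2026, Baligács [2] proved the linear bound $7n$. Her proof uses stages 1 and 2, followed by a dichotomy for "extended stars" and a recursion.

These results give no constant bound on path lengths. Bilò et al. [4] constructed 3-spanners with $\tilde O(n^{3/2})$ edges, and showed that allowing only paths of at most two edges can force $\Omega(n^2)$ edges. Baligács, Bilò, Blažej, Dumas and Zych-Pawlewicz [3] improved the bound for 3-spanners to $n^{1+2/\sqrt{\ln n}}$.

### What is new

Our main contribution is a direct proof of the $O(n\log n)$ theorem, in a stronger form.

**Theorem 1.** *Every temporal clique on $n$ vertices has a 3-spanner with at most $8n\log_2 n$ edges.*

The whole proof is in Section 2, and it uses none of the three stages. To each ordered pair of vertices we attach at most $4n$ edges. Given any two pairs, the edges attached to one of them join the other. A greedy choice therefore halves the number of unjoined pairs at each step.

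The attached edge set is a variant of Baligács's pair of extended stars [2], defined here directly in the clique. The greedy step is the classical argument that tournaments have dominating sets of logarithmic size (see [7]). The new observation is that these edge sets give a tournament on the pairs.

Two further sections, neither needed for Theorem 1, treat the related results.

- Section 3 reproves the full structure theorem of [5], including the fact that $k$-hop dismountability implies 3-hop dismountability (Theorem 2). One count and one invariant replace the case analyses of [5].
- Section 4 proves that $4n$ edges always suffice for a spanner (Theorem 3). It follows the strategy of [2], using the edge set of Section 2.

To our knowledge, the bounds in Theorems 1 and 3 are new. No proof below relies on an outside result.

## 2. Proof of Theorem 1

A *pair* is an ordered pair of distinct vertices. For a pair $(s,t)$, let $H(s,t)$ consist of:

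- all edges at $s$ and all edges at $t$;
- for each vertex $a$, a two-edge temporal path from $a$ to $s$ that arrives as early as possible, if there is one;
- for each vertex $b$, a two-edge temporal path from $t$ to $b$ that departs as late as possible, if there is one.

Each of these paths has an edge at $s$ or $t$, so it adds at most one new edge. Hence $|H(s,t)|\le 4n$.

Say that $(s,t)$ *serves* $(a,b)$ if $H(s,t)$ contains a temporal walk from $a$ to $b$ with at most three edges. Every pair serves itself.

**Claim.** *Of any two pairs, at least one serves the other.*

*Proof.* Suppose that $(s,t)$ does not serve $(a,b)$. Then $ab\notin H(s,t)$, so $a,b,s,t$ are distinct.

If $\lambda(ab)\le\lambda(sb)$, then the path $a,b,s$ is temporal. So the path $a,x,s$ chosen for $a$ arrives no later than $\lambda(sb)$, and $a,x,s,b$ is a temporal walk in $H(s,t)$.

If $\lambda(at)\le\lambda(ab)$, then the path $t,a,b$ is temporal. So the path $t,y,b$ chosen for $b$ departs no earlier than $\lambda(at)$, and $a,t,y,b$ is a temporal walk in $H(s,t)$.

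By assumption neither case occurs, so
$$\lambda(sb)<\lambda(ab)<\lambda(at).$$
If $(a,b)$ also failed to serve $(s,t)$, the same argument would give $\lambda(at)<\lambda(st)<\lambda(sb)$, a contradiction. ∎

Now build the spanner greedily. Suppose that $r\ge1$ pairs are still unserved. By the Claim, the relation "serves" holds at least $r+\binom r2=r(r+1)/2$ times among them. So one of them, say $(s,t)$, serves at least $(r+1)/2$ of them. Add $H(s,t)$ to the spanner and repeat.

Each step at least halves $r+1$, which starts at $n(n-1)+1\le n^2$. So every pair is served after at most $2\log_2 n$ steps. Each step adds at most $4n$ edges, which proves Theorem 1. ∎

The proof is also a polynomial-time algorithm.

## 3. The structure of non-dismountable cliques

As in [5], assume in this section that adjacent edges have different labels. Let $e^-(v)$ and $e^+(v)$ be the earliest and latest edges at $v$, and let $n^-(v)$ and $n^+(v)$ be their other ends. Put
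$$V^\pm=\{n^\pm(v):v\in V\},\qquad E^\pm=\{e^\pm(v):v\in V\},$$
$$M^-=\{e^-(v):v\in V^+\},\qquad M^+=\{e^+(v):v\in V^-\}.$$

An *emitting path* of $u$ is a temporal path from $u$ to some $w\ne u$ whose last edge is $e^-(w)$. A *receiving path* of $u$ is a temporal path from some $w\neq u$ to $u$ whose first edge is $e^+(w)$. Thus $V^-$ is the set of vertices with a one-edge emitting path, and $V^+$ is the set of vertices with a one-edge receiving path.

A vertex is *$k$-hop dismountable* if it has an emitting path and a receiving path, each with at most $k$ edges. The clique is $k$-hop dismountable if some vertex is.

*Time reversal* means negating all labels and reading walks backwards. It exchanges the signs $+$ and $-$, and it exchanges emitting and receiving paths.

Consider the following conditions.

- **(D1)** $V^-$ and $V^+$ have the same size and partition $V$.
- **(D2)** Every edge between $V^-$ and $V^+$ is later than all adjacent edges of $E^-$, and earlier than all adjacent edges of $E^+$.
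- **(D3)** No edge inside $V^-$ has its label between the labels of the two edges of $M^-$ at its ends. The same holds for $V^+$ and $M^+$.

**Theorem 2** (Carnevale, Casteigts and Corsini [5, Section 3]).

**(a)** *A temporal clique is not 2-hop dismountable if and only if (D1) and (D2) hold. In that case $M^-$ and $M^+$ are perfect matchings between $V^-$ and $V^+$.*

**(b)** *If (D1), (D2) and (D3) hold, the clique is not $k$-hop dismountable for any $k$. Otherwise it is 3-hop dismountable, by two paths with at most four edges in total.*

*Proof of (a).* Let $P$ be the set of vertices with no emitting path of at most two edges. Define $Q$ in the same way for receiving paths. The clique is not 2-hop dismountable exactly when $P\cup Q=V$.

The set $P$ is disjoint from $V^-$. Also, $n^-$ maps $P$ injectively into $V^-$: if $n^-(u)=n^-(v)=x$ and $\lambda(ux)<\lambda(vx)$, then $u,x,v$ is an emitting path, so $u\notin P$. With time reversal, this gives
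$$|P|\le |V^-|\le n-|P|,\qquad |Q|\le |V^+|\le n-|Q|.$$
In particular $|P|,|Q|\le n/2$. If $P\cup Q=V$, then equality holds throughout, so
$$V^-=V\setminus P=Q\qquad\text{and}\qquad V^+=V\setminus Q=P.$$
This gives (D1). The two injections are then bijections, so $M^-$ and $M^+$ are perfect matchings.

It remains to show that, under (D1), condition (D2) is equivalent to $V^+\subseteq P$ and $V^-\subseteq Q$.

Let $v\in V^+$. By (D1), $v$ has no one-edge emitting path. If it has an emitting path $v,x,w$, then $x\in V^-$, and $vx$ is earlier than the adjacent edge $e^-(w)$.

Conversely, suppose that an edge $vx$ with $x\in V^-$ is earlier than an adjacent edge $e^-(w)$. Then $w\notin\{v,x\}$, so the common vertex of the two edges is $n^-(w)$. This vertex lies in $V^-$, so it is $x$, and $v,x,w$ is an emitting path.

Hence $V^+\subseteq P$ is equivalent to the first half of (D2). Time reversal gives the second half. ∎

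*Proof of (b).* If (D1) or (D2) fails, part (a) gives a vertex with two paths of at most two edges each. So assume that both hold. For $x\in V^-$, let $x'$ be its partner in $M^-$, and put $d(x)=\lambda(xx')$. The edge $xx'$ lies in $E^-$ and runs between $V^-$ and $V^+$. So (D2) gives:

$(*)$ Edges from $x$ to $V^+$ have label at least $d(x)$, and edges of $E^-$ at $x$ have label at most $d(x)$.

Suppose that (D3) fails. Up to time reversal, there are $x,y\in V^-$ with $d(x)<\lambda(xy)<d(y)$. Then $x',x,y,y'$ is a three-edge emitting path of $x'$. Since $x'\in V^+$, it also has a one-edge receiving path, as required.

Suppose that (D3) holds. We claim that *a temporal path starting in $V^+$ can enter a vertex $x\in V^-$ only at time $d(x)$ or later*. We use induction along the path. If the path enters $x$ from $V^+$, this is $(*)$. If it enters from $y\in V^-$, then it entered $y$ at time at least $d(y)$. So $\lambda(yx)>d(y)$, and (D3) forces $\lambda(yx)>d(x)$.

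Such a path can therefore leave $x$ only after time $d(x)$. By $(*)$, it never leaves a vertex of $V^-$ along an edge of $E^-$. But the last step of an emitting path does exactly that. So no vertex of $V^+$ has an emitting path. By time reversal, no vertex of $V^-$ has a receiving path. By (D1), no vertex is dismountable. ∎

## 4. Spanners with $4n$ edges

**Theorem 3.** *Every temporal clique on $n$ vertices has a spanner with at most $4n$ edges.*

Break ties between labels arbitrarily. This creates no new temporal walks, so we may assume that all labels are distinct. For disjoint $A,B\subseteq V$, an *$(A,B)$-spanner* is a set of edges between $A$ and $B$ that joins every vertex of $A$ to every vertex of $B$.

In Lemmas 4–6, only edges between $A$ and $B$ are considered. The first lemma is the one-sided dismounting of [1].

**Lemma 4.** *Let $|A|\ge|B|\ge1$. There are a set $A'\subseteq A$ of size $|B|$ and a set $F$ of at most $2(|A|-|B|)$ edges such that adding $F$ to any $(A',B)$-spanner gives an $(A,B)$-spanner. Every edge of $F$ is the earliest edge at its end in $A$. In particular, $|F|\le|A|$.*

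*Proof.* While $|A|>|B|$, two vertices $a,a'\in A$ have the same earliest neighbour $x\in B$, say with $\lambda(ax)<\lambda(a'x)$. Every temporal walk from $a'$ can be prefixed by $a,x,a'$. So put $ax$ and $a'x$ into $F$, delete $a$, and repeat. ∎

By time reversal, a larger side $B$ can be shrunk in the same way, using latest edges of vertices of $B$.

The next lemma is our version of the dichotomy in [2]. Its first step is the "Zorro" construction of [3].

**Lemma 5.** *Let $|A|=|B|=m$, and let $p,q$ be positive integers with $p+q=m+1$. Then at least one of the following holds.*

**(i)** *Some set of at most $m+2p$ edges joins each of some $p$ vertices of $A$ to every vertex of $B$.*

**(ii)** *Some set of at most $m+3q$ edges joins every vertex of $A$ to each of some $q$ vertices of $B$.*

*Proof.* Mark the $p$ earliest edges at each vertex of $A$. Some $u\in B$ has at least $p$ marked edges. Let $su$ be the latest of them. Since $su$ is marked, at least $m-p+1=q$ edges at $s$ have label at least $\lambda(su)$. So there are sets $A_0\subseteq A$ and $B_0\subseteq B$ of sizes $p$ and $q$, with $s\in A_0$ and $u\in B_0$, such that
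$$\lambda(au)\le\lambda(su)\le\lambda(sb)\qquad\text{for all }a\in A_0,\ b\in B_0.$$
Let $Z$ consist of these edges $au$ and $sb$. Then $|Z|=p+q-1=m$, and $Z$ joins $A_0$ to $B_0$ by the walks $a,u,s,b$.

Suppose that for every $t\in B\setminus B_0$ there is a temporal walk $s,b,a,t$ with $b\in B_0$ and $a\in A$. For each of these $p-1$ vertices $t$, add to $Z$ the last two edges of such a walk. Every vertex of $A_0$ reaches $s$ by time $\lambda(su)$, and hence reaches all of $B$. So (i) holds.

Otherwise, fix $t\in B\setminus B_0$ with no such walk. Put $A_1=A\setminus A_0$, so that $|A_1|=q-1$. Add to $Z$ the following edges, which complete a restricted form of $H(s,t)$:

- the edges from $t$ to $A_1$;
- for each $a\in A_1$, the first edge of an earliest-arriving temporal path $a,x,s$ with $x\in B_0$, if there is one;
- for each $b\in B_0$, the last edge of a latest-departing temporal path $t,y,b$ with $y\in A_1$, if there is one.

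This adds at most $3q$ edges. Let $a\in A_1$ and $b\in B_0$. The walk $s,b,a,t$ is not temporal, so $\lambda(ab)<\lambda(sb)$ or $\lambda(at)<\lambda(ab)$. As in the Claim, our edge set contains a temporal walk $a,x,s,b$ in the first case, and a temporal walk $a,t,y,b$ in the second. So (ii) holds. ∎

Taking $p,q\approx m/2$, Lemmas 4 and 5 halve an instance at a cost of $O(m)$ edges, which already gives a linear bound. The next lemma only tunes the constant.

**Lemma 6.** *Let $|A|=|B|=m$ and $c=5+\sqrt2$. There is an $(A,B)$-spanner $H$ with $|H|\le cm$.*

*Suppose further that the earliest edges of the vertices of $A$ form a perfect matching $M^-$, and that the latest edges of the vertices of $B$ form a perfect matching $M^+$. Then $H$ can be chosen with $|H\cup M^-\cup M^+|\le 8m$.*

*Proof.* We use induction on $m$. For $m\le6$, take all $m^2$ edges. For $m\ge7$, let
$$p=\lceil(\sqrt2-1)m\rceil,\qquad q=\lceil(2-\sqrt2)m\rceil .$$
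The two numbers being rounded are irrational and sum to $m$, so $p+q=m+1$. Also $p,q<m$, and
$$m\le(1+\sqrt2)p,\qquad 2m\le(2+\sqrt2)q .$$

Apply Lemma 5 and delete the $p$ or $q$ vertices that it handles. Rebalance by Lemma 4, which costs an edge set $F$. Then apply the induction hypothesis to the remaining balanced instance. Let $H$ be the union of these three edge sets.

In case (i), we use $|F|\le2p$ and obtain
$$|H|\le (m+2p)+2p+c(m-p)\le cm .$$
In case (ii), we use $|F|\le m$ and obtain
$$|H|\le (m+3q)+m+c(m-q)\le cm .$$

Now assume that the two matchings exist. In case (i), deleting $p$ vertices of $A$ changes the latest edge of only $p$ vertices of $B$. So $|F\setminus M^+|\le p$, and
$$|H\cup M^-\cup M^+|\le 2m+(m+2p)+p+c(m-p)=(8+\sqrt2)m-(2+\sqrt2)p\le 8m .$$
In case (ii), we have $|F\setminus M^-|\le q$ for the same reason, and
$$|H\cup M^-\cup M^+|\le 2m+(m+3q)+q+c(m-q)=(8+\sqrt2)m-(1+\sqrt2)q\le 8m .$$
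The last inequalities use $(2+\sqrt2)(\sqrt2-1)=(1+\sqrt2)(2-\sqrt2)=\sqrt2$. ∎

*Proof of Theorem 3.* We follow the reduction of [5], by induction on $n$. The case $n=2$ is trivial.

Suppose that some vertex $u$ is 2-hop dismountable. Take a spanner of the clique on $V\setminus\{u\}$ with at most $4(n-1)$ edges, and add the at most four edges of the two paths of $u$. The emitting path ends with the earliest edge at its last vertex, so it can be followed by any temporal walk from that vertex. Hence $u$ reaches every vertex. Symmetrically, every vertex reaches $u$.

Otherwise, Theorem 2(a) shows that both parts of Lemma 6 apply with $A=V^+$, $B=V^-$ and $m=n/2$. The resulting set $H\cup M^-\cup M^+$ has at most $4n$ edges.

To see that it is a spanner, let $x,y\in V$. If $x\in A$, put $a=x$. Otherwise, let $a\in A$ be the partner of $x$ in $M^-$, so that $xa=e^-(a)$. If $y\in B$, put $b=y$. Otherwise, let $b\in B$ be the partner of $y$ in $M^+$, so that $by=e^+(b)$. A temporal walk from $a$ to $b$ in $H$ stays temporal when we prepend $xa$ and append $by$ as needed. So $x$ is joined to $y$. ∎
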